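\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tp}{\otimes}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tG}{\tilde G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On freeness over the center for the quantized Semenov-Tian-Shansky bracket}
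\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\C_\hbar[G]$ be the equivariant quantization of a connected simple complex algebraic
group $G$ along the Semenov-Tian-Shansky bracket of an arbitrary factorizable r-matrix.
We give a short proof of Mudrov's theorem, which identifies the center of $\C_\hbar[G]$ and
states that $\C_\hbar[G]$ is free over it whenever the class functions on $G$ form a polynomial
algebra. Freeness is read off from one Koszul complex of line bundles on $G/B\times G/B^-$.
Neither Richardson's theorem nor canonical bases are used.
\end{abstract}

\section{Introduction}
Let $G$ be a connected simple complex algebraic group, and fix a factorizable Lie bialgebra
structure on its Lie algebra $\g$. These data determine the Semenov-Tian-Shansky (STS) Poisson
bracket on $G$, \cite{STS}. The bracket has a quantization $\C_\hbar[G]$, which is a module algebra
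over the quantized double $\U_\hbar(\D\g)$ and in particular over $\U_\hbar(\g)$, \cite{DM}.
We write $I(G)\subset\C[G]$ for the class functions and $I_\hbar(G)\subset\C_\hbar[G]$ for the
$\U_\hbar(\g)$-invariants.

Freeness over the invariants was established by Kostant \cite{K} for $\C[\g]$ and $\U(\g)$, and by
Richardson \cite{R} for $\C[G]$. For the standard quantum group at generic $q$ it is due to Joseph and
Letzter \cite{JL}, with later proofs by Baumann \cite{B1} and by Backelin and Kremnizer \cite{BK}.
The subject of this paper is the following result of Mudrov \cite{M}, which covers all factorizable
r-matrices.

\medskip\noindent
{\bf Theorem.}
{\em
For $G$ as above,\\
i) the center of $\C_\hbar[G]$ is $I_\hbar(G)$,\\
ii) the algebras $I_\hbar(G)$ and $I(G)\tp\C[[\hbar]]$ are isomorphic.\\
If moreover $I(G)$ is a polynomial algebra, then\\
iii) there is a $\U_\hbar(\g)$-submodule $\E\subset\C_\hbar[G]$, with isotypic components finite over
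$\C[[\hbar]]$, such that the multiplication $I_\hbar(G)\tp_{\C[[\hbar]]}\E\to\C_\hbar[G]$ is bijective.
}
\medskip

The difficulty in iii) is that $\C_\hbar[G]=\C[G]\tp\C[[\hbar]]$ is not $\hbar$-adically complete.
A map that is bijective modulo $\hbar$ need not be onto, as multiplication by $1+\hbar x$ on
$\C[[\hbar]][x]$ shows. So the problem has to be cut into finite pieces. In \cite{M} this is done by
passing to $G\times\C^*$ and combining Richardson's theorem with the Nakayama lemma in each degree.
That step requires classical generators compatible with the degree, which is more than the form of
Richardson's theorem quoted there provides.

We cut by highest weights and prove the required classical statement directly (Proposition
\ref{leading}). The leading terms of the $n=\mathrm{rk}\,\g$ fundamental characters are sections of line
bundles on $G/B\times G/B^-$. Their common zeros have codimension at least $n$, because a word of length
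less than $n$ omits a simple reflection. Hence their Koszul complex is exact, and by Bott's theorem it
stays exact on global sections. After that, ii) and iii) both follow from the invertibility of one block
triangular matrix. Apart from the construction of $\C_\hbar[G]$, the proof uses only textbook facts:
the Peter-Weyl, Bruhat and Borel-Weil-Bott theorems, the Koszul resolution, and Whitehead's lemma.

Several ideas are borrowed. Passing to leading terms in the dominance order is the method of
\cite{JL,B1,B2}; in \cite{B1,B2} freeness then comes from crystal or canonical bases.
The statement of Proposition \ref{leading} is known: it is the characteristic zero case of a theorem of
Xiao and Zhu on the asymptotic cone of $G$, \cite{XZ}. That paper is the closest to Subsection
\ref{ssecLead}. It works with multi-filtrations on weight spaces, which it studies both on the flag variety
and through the geometric Satake correspondence, so we claim no priority for the use of the flag variety.
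Zeros of the fundamental characters at infinity also occur in the study of closures of Steinberg
fibers, see \cite{HT}. The Poisson argument in Lemma \ref{casimir} is that of \cite{M}.
Our contribution is a short and complete route to the theorem, the same for every r-matrix.

\section{Quantized enveloping algebras}
Put $K=\C[[\hbar]]$. Let $r\in\g\tp\g$ be the classical r-matrix. Its symmetric part
$\Omega=\frac12(r+r_{21})$ is the inverse of the Killing form.
The quantum group $\U_\hbar(\g)$ is the algebra $\U(\g)[[\hbar]]$ with the comultiplication
$\Delta=\J^{-1}\Delta_0\J$, where $\Delta_0$ is the classical comultiplication and
$\J\equiv1\bmod\hbar$ is a twist, \cite{Dr,EK}. We write $\Delta(x)=x^{(1)}\tp x^{(2)}$ and denote the counit
and the antipode by $\ve$ and $\gm$.

The universal R-matrix is written $\Ru=\Ru_1\tp\Ru_2=\Ru_{1'}\tp\Ru_{2'}$, and $\hbar$ is scaled so that
$\Ru=1+\hbar r+O(\hbar^2)$. It satisfies the usual identities
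\begin{equation}\label{R}
\begin{gathered}
\Ru\Delta(x)\Ru^{-1}=\Delta^{op}(x),\qquad
(\Delta\tp\id)\Ru=\Ru_1\tp\Ru_{1'}\tp\Ru_2\Ru_{2'},\\
(\ve\tp\id)\Ru=1,\qquad(\gm\tp\gm)\Ru=\Ru,\qquad(\id\tp\gm^{-1})\Ru=\Ru^{-1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{rigid}
Let $W$ be a finite dimensional vector space. Two $K$-linear actions of $\U(\g)[[\hbar]]$ on $W\tp K$
that agree modulo $\hbar$ are intertwined by an automorphism congruent to $\id$ modulo $\hbar$.
\end{lemma}
\begin{proof}
If the actions agree modulo $\hbar^k$, then the coefficient of $\hbar^k$ in their difference is a 1-cocycle
of $\g$ with values in $\End(W)$. By Whitehead's lemma it is a coboundary, so it is removed by conjugation
with some $1+\hbar^ku_k$. The product of these operators converges.
\end{proof}

\section{Simple groups and their class functions}
\subsection{The STS bracket}
For $\xi\in\g$, let $\xi^l$ and $\xi^r$ be the left and right invariant vector fields equal to $\xi$ at the
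identity, and put $\xi^\ad=\xi^l-\xi^r$. The STS bracket is given by the bivector field
\begin{equation}\label{STS}
\varpi_{STS}=r^{l,\ad}+r_{21}^{r,\ad}.
\end{equation}
Substituting $r=r_-+\Omega$ and $r_{21}=-r_-+\Omega$ gives the expression used in \cite{M}.

\begin{lemma}\label{casimir}
If $f\in\C[G]$ Poisson commutes with all of $\C[G]$, then $f\in I(G)$.
\end{lemma}
\begin{proof}
Take a basis $\{e_k\}$ of $\g$ and write $r=\sum p_k\tp e_k$, $r_{21}=\sum q_k\tp e_k$.
By (\ref{STS}), the hypothesis says that the vector field $\sum_k(e_k^\ad f)(p_k^l+q_k^r)$ is zero.
The vectors $p_k+q_k$ form a basis of $\g$, because $r+r_{21}$ is non-degenerate. So the fields
$p_k^l+q_k^r$ are linearly independent near the identity, and all $e_k^\ad f$ vanish there.
As $G$ is connected, they vanish everywhere and $f$ is a class function.
\end{proof}

\subsection{Leading terms of regular functions}\label{ssecLead}
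Let $\tG$ be the simply connected cover of $G$, with opposite Borel subgroups $B$, $B^-$ and maximal torus
$T=B\cap B^-$. Denote by $P$ the weight lattice, by $P^+$ the dominant weights, and by $\om_1,\dots,\om_n$ the
fundamental weights. Put $\om_J=\sum_{i\in J}\om_i$ for $J\subset\{1,\dots,n\}$, and $\rho=\om_1+\dots+\om_n$.
We write $\kappa\le\la$ if $\la-\kappa$ is a sum of positive roots.

For $\la\in P^+$ let $C_\la$ be the space of matrix coefficients of the simple module $V_\la$. For other
$\la\in P$ put $C_\la=0$. Then
$$
\C[\tG]=\bigoplus_\la C_\la,\qquad C_\la C_\mu\subset\bigoplus_{\kappa\le\la+\mu}C_\kappa .
$$
Let $\pi_\la$ be the projection onto $C_\la$. Let $\chi_i$ be the character of $V_{\om_i}$, and put
$\chi^\mu=\prod\chi_i^{m_i}$ for $\mu=\sum m_i\om_i\in P^+$. The letters $\mu,\nu$ always denote dominant
weights, and $\tG$ acts on functions by conjugation.

\begin{propn}\label{leading}
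There are $\tG$-submodules $E_\nu\subset C_\nu$, with $E_0=\C$, such that\\
i) for every $\la\in P^+$ the map
$$
\bigoplus_{\mu+\nu=\la}E_\nu\to C_\la,\qquad E_\nu\ni e\mapsto\pi_\la(\chi^\mu e),
$$
is an isomorphism,\\
ii) a simple module $V$ occurs in $\bigoplus_\nu E_\nu$ at most $\dim V$ times.
\end{propn}
\begin{proof}
{\em Leading terms as sections.}
Put $Y=\tG/B\times\tG/B^-$. For $\la\in P$ let $L_\la$ be the line bundle on $Y$ whose sections are the
functions on $\tG\times\tG$ with $f(gb,hb')=\la(b)\la(b')^{-1}f(g,h)$ for $b\in B$, $b'\in B^-$.
The Borel-Weil-Bott theorem \cite{Bo} for $\tG\times\tG$ says that $H^0(Y,L_\la)$ is a simple
$\tG\times\tG$-module for dominant $\la$ and is zero otherwise, and that
\begin{equation}\label{bott}
H^j(Y,L_\la)=0\quad\text{for }j>0,\quad\text{if }\la+\rho\in P^+.
\end{equation}

For $a\in\bigoplus_{\kappa\le\la}C_\kappa$, the function $t\mapsto a(gth^{-1})$ on $T$ is a combination of
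characters $\le\la$. Let $\si_\la(a)(g,h)$ be the coefficient of $\la$. Then $\si_\la$ kills $C_\kappa$ for
$\kappa<\la$, and $\si_{\la+\mu}(ab)=\si_\la(a)\si_\mu(b)$.
Let $v_\la\in V_\la$ be a highest vector, and let $v_\la^*$ be the functional equal to $1$ on $v_\la$ and to
$0$ on the other weight spaces. For a matrix coefficient $a(x)=\langle\eta,xv\rangle$ of $V_\la$ we have
$$
\si_\la(a)(g,h)=\langle\eta,gv_\la\rangle\,\langle v_\la^*,h^{-1}v\rangle .
$$
Thus $\si_\la\colon C_\la\to H^0(Y,L_\la)$ is a non-zero map of simple $\tG\times\tG$-modules, and we use it
to identify the two spaces. Then $\pi_{\la+\mu}(ab)$ becomes the product of sections, and $\chi_i$ becomes the
section
$$
s_i(g,h)=\langle v_{\om_i}^*,h^{-1}g\,v_{\om_i}\rangle .
$$

{\em Common zeros.}
For $w$ in the Weyl group, the condition $h^{-1}g\in B^-wB$ defines a Bruhat stratum of $Y$ of codimension
$\ell(w)$. On it $s_i$ is a non-zero multiple of $\langle v_{\om_i}^*,wv_{\om_i}\rangle$, so $s_i$ has no zeros
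there if $w\om_i=\om_i$. If $\ell(w)<n$, a reduced word for $w$ omits some simple reflection, and $w$ fixes the
corresponding $\om_i$. Therefore the common zeros of $s_1,\dots,s_n$ have codimension at least $n$.

{\em The Koszul complex.}
On a smooth variety, $n$ sections of line bundles with common zeros of codimension at least $n$ form a regular
sequence at each common zero, and their Koszul complex is exact in positive degrees,
\cite[II.8.21A, III.7.10A]{H}. This gives an exact sequence
$$
0\to L_{\la-\rho}\to\dots\to\bigoplus_{|J|=2}L_{\la-\om_J}\to\bigoplus_iL_{\la-\om_i}
\xrightarrow{(s_i)}L_\la .
$$
Let $\la\in P^+$. Every $\la-\om_J+\rho$ is dominant, so by (\ref{bott}) no term has higher cohomology.
Going from left to right, the same follows for the images of all the arrows. Hence the sequence of global
sections
\begin{equation}\label{koszul}
0\to C_{\la-\rho}\to\dots\to\bigoplus_{|J|=2}C_{\la-\om_J}\to\bigoplus_iC_{\la-\om_i}
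\xrightarrow{(s_i)}C_\la
\end{equation}
is exact as well.

{\em Counting dimensions.}
Choose for $E_\la$ a $\tG$-stable complement to $\sum_is_iC_{\la-\om_i}$ in $C_\la$.
The map in i) is onto, by induction on the sum of the coordinates of $\la$. By (\ref{koszul}),
$\dim E_\la=\sum_J(-1)^{|J|}\dim C_{\la-\om_J}$. In terms of formal power series this reads
$$
\sum_\la\dim C_\la\,z^\la=\prod_i(1-z^{\om_i})^{-1}\sum_\nu\dim E_\nu\,z^\nu .
$$
So the source and the target in i) have the same dimension, which proves i).

The multiplicity of $V$ in $C_\la\simeq\End(V_\la)$ is the multiplicity of $V_\la$ in $V\tp V_\la$.
Comparing dimensions, it is at most $\dim V$. For distinct $\nu_1,\dots,\nu_k$, the module
$E_{\nu_1}\oplus\dots\oplus E_{\nu_k}$ embeds in $C_{\nu_1+\dots+\nu_k}$ by i). This proves ii).
\end{proof}

\section{Quantization of the STS bracket}
We recall the construction of $\C_\hbar[G]$, \cite{DM,M}. Regard $\C[G]\tp K$ as the space of matrix
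coefficients of the $\U_\hbar(\g)$-modules $V\tp K$, where $V$ is a finite dimensional $G$-module.
Its elements are thus functionals on $\U_\hbar(\g)$. The quantized Drinfeld-Sklyanin product and the
quantized conjugation are
$$
(a\cdot b)(y)=a(y^{(1)})\,b(y^{(2)}),\qquad(\ad_xa)(y)=a\bigl(\gm(x^{(1)})\,y\,x^{(2)}\bigr).
$$
The algebra $\C_\hbar[G]$ is the same $K$-module with the product
\begin{equation}\label{star}
(a*b)(y)=(\ad_{\Ru_1}a)(y^{(1)})\;b\bigl(\gm(\Ru_2)y^{(2)}\bigr).
\end{equation}
This is Majid's transmutation formula, \cite[\S7.4]{Maj}. In \cite{M} it appears in the inverted form
$a\cdot b=(\ad_{\Ru_1}a)*(b\triangleleft\Ru_2)$, where $(b\triangleleft x)(y)=b(xy)$.

The product $*$ is associative, and $\ad$ makes $\C_\hbar[G]$ a $\U_\hbar(\g)$-module algebra.
This action is the restriction of the $\U_\hbar(\D\g)$-action, and it is the only part of the latter that we need.
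To first order in $\hbar$, the commutator for $\cdot$ is $r^{l,l}-r^{r,r}$, and the R-matrix in (\ref{star}) adds
$-r^{\ad,r}+r_{21}^{r,\ad}$. The sum is (\ref{STS}), so
\begin{equation}\label{comm}
a*b-b*a=\hbar\,\varpi_{STS}(a,b)+O(\hbar^2).
\end{equation}

Put $\A=\C_\hbar[\tG]=\bigoplus_\la\A_\la$, where $\A_\la=C_\la\tp K$. We record three properties of this
decomposition.

First, $a*b$ is obtained by acting on $a\tp b$ with left and right translations, given by $\Ru$ and
$\J^{\pm1}$, and then applying the ordinary product. The translations preserve $\A_\la\tp_K\A_\mu$, and their
total effect is the identity modulo $\hbar$. Therefore
\begin{equation}\label{filt}
\A_\la*\A_\mu\subset\bigoplus_{\kappa\le\la+\mu}\A_\kappa,\qquad a*b\equiv ab\bmod\hbar .
\end{equation}

Second, let $X\subset P$ be the character lattice of the image of $T$ in $G$, and put $X^+=X\cap P^+$.
Since $X$ contains the roots, (\ref{filt}) shows that $\A$ is graded by $P/X$. The neutral component is
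$\bigoplus_{\la\in X^+}\A_\la=\C_\hbar[G]$.

Third, the action $\ad$ preserves each $\A_\la$ and reduces modulo $\hbar$ to the classical conjugation action.
Lemma \ref{rigid}, applied to each $\A_\la$, gives a $K$-linear automorphism $\phi$ of $\A$ which preserves all
$\A_\la$, is the identity modulo $\hbar$, and takes the classical action to $\ad$. In particular,
\begin{equation}\label{inv}
I_\hbar(G)=\phi\bigl(I(G)\tp K\bigr).
\end{equation}

\section{The algebra $\C_\hbar[G]$ over its center}
\begin{propn}\label{center}
The center of $\C_\hbar[G]$ is $I_\hbar(G)$.
\end{propn}
\begin{proof}
Let $z$ be invariant. Since $\gm(x^{(2)})\gm^2(x^{(1)})=\ve(x)$, we have
$$
z(yx)=z\bigl(\gm(x^{(2)})\gm^2(x^{(1)})\,y\,x^{(3)}\bigr)
=(\ad_{x^{(2)}}z)\bigl(\gm^2(x^{(1)})y\bigr)=z\bigl(\gm^2(x)y\bigr).
$$
By this identity and (\ref{R}), for every $b\in\C_\hbar[G]$,
\begin{align*}
(b*z)(y)&=b\bigl(\gm(\Ru_1)y^{(1)}\Ru_{1'}\bigr)\;z\bigl(\gm(\Ru_{2'})\gm(\Ru_2)y^{(2)}\bigr)\\
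&=b\bigl(\gm(\Ru_1)y^{(1)}\Ru_{1'}\bigr)\;z\bigl(\gm(\Ru_2)y^{(2)}\gm^{-1}(\Ru_{2'})\bigr)\\
&=(b\tp z)\bigl(\Ru\Delta(y)\Ru^{-1}\bigr)=z(y^{(1)})\,b(y^{(2)})=(z*b)(y).
\end{align*}
So $z$ is central.

Conversely, let $N$ be the $G$-stable complement to $I(G)$ in $\C[G]$. By (\ref{inv}),
$\C_\hbar[G]=I_\hbar(G)\oplus\phi(N\tp K)$. If the center were larger than $I_\hbar(G)$, it would contain a
non-zero element of $\phi(N\tp K)$. Dividing by a power of $\hbar$, we could assume that its reduction $f\in N$
is non-zero. But $f$ is Poisson central by (\ref{comm}), so $f\in I(G)$ by Lemma \ref{casimir}.
This is a contradiction.
\end{proof}

Put $\tau_i=\phi(\chi_i)\in\A_{\om_i}$. These elements are invariant, and central in $\A$ by Proposition
\ref{center} for $\tG$. For $\mu=\sum m_i\om_i$ let $\tau^\mu$ be the $*$-product of the $\tau_i^{m_i}$.
Finally, put $\E_\nu=\phi(E_\nu\tp K)\subset\A_\nu$. This is a $\U_\hbar(\g)$-submodule isomorphic to $E_\nu\tp K$.

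\begin{propn}\label{basis}
The map
$$
\Psi\colon\bigoplus_{\mu+\nu\in X}\E_\nu\to\C_\hbar[G],\qquad\E_\nu\ni e\mapsto\tau^\mu*e,
$$
where the sum is over pairs $(\mu,\nu)\in P^+\times P^+$, is an isomorphism of $\U_\hbar(\g)$-modules.
\end{propn}
\begin{proof}
The map is equivariant because each $\tau^\mu$ is invariant. For $\la\in X^+$ let $D_\la$ be the part of the
source with $\mu+\nu=\la$. By (\ref{filt}), $\Psi(D_\la)\subset\bigoplus_{\kappa\le\la}\A_\kappa$, so $\Psi$ is
block triangular. The diagonal block $D_\la\to\A_\la$ is a map of finite free $K$-modules, and modulo $\hbar$ it
is the isomorphism of Proposition \ref{leading}\,i). Its determinant is therefore a unit of $K$.
Only finitely many dominant weights lie below a given one, so $\Psi$ is bijective.
\end{proof}

\begin{propn}\label{nondef}
The assignment $\chi^\mu\mapsto\tau^\mu$, $\mu\in X^+$, defines an isomorphism of $K$-algebras
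$I(G)\tp K\to I_\hbar(G)$.
\end{propn}
\begin{proof}
By Proposition \ref{leading}\,ii), the only invariants in $\bigoplus_\nu\E_\nu$ are the constants $\E_0=K$.
So Proposition \ref{basis} shows that the $\tau^\mu$ with $\mu\in X^+$ form a $K$-basis of $I_\hbar(G)$.
By (\ref{inv}), their reductions $\chi^\mu$ form a basis of $I(G)$. Both bases multiply by adding exponents.
\end{proof}

\begin{thm}\label{free}
If $I(G)$ is a polynomial algebra, then the multiplication $I_\hbar(G)\tp_K\E\to\C_\hbar[G]$ is bijective
for a $\U_\hbar(\g)$-submodule $\E$ whose isotypic components are finite over $K$.
\end{thm}
\begin{proof}
For simply connected $G$ we have $X=P$, and $\E=\bigoplus_\nu\E_\nu$ has the required properties by
Propositions \ref{basis}, \ref{nondef} and \ref{leading}\,ii). In general we only need to regroup the summands.

Let $k_i$ be the least positive integer with $k_i\om_i\in X$. The algebra $I(G)$ lies between
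$\C[\chi_1^{k_1},\dots,\chi_n^{k_n}]$ and $\C[\chi_1,\dots,\chi_n]$, so it is polynomial in exactly $n$ variables.
Hence $\dim\m/\m^2=n$ for the maximal ideal $\m$ spanned by the $\chi^\mu$ with $0\ne\mu\in X^+$.
This dimension is the number of indecomposable elements of the monoid $X^+$. The $n$ elements $k_i\om_i$ are
indecomposable, so there are no others, and $X^+=\bigoplus_i\Z_{\ge0}\,k_i\om_i$.

Consequently, each dominant weight is uniquely the sum of an element of $X^+$ and an element of the finite set
$\Pi=\{\sum m_i\om_i:\ 0\le m_i<k_i\}$. Put
$$
\E=\bigoplus_{\beta\in\Pi,\ \nu\in P^+,\ \beta+\nu\in X}\tau^\beta*\E_\nu .
$$
Proposition \ref{basis} now says that each element of $\C_\hbar[G]$ is uniquely a finite sum
$\sum_{\mu\in X^+}\tau^\mu*e_\mu$ with $e_\mu\in\E$. By Proposition \ref{nondef}, this is the required bijectivity.
The module $\E$ is a direct sum of modules $V\tp K$ with $V$ simple, and by Proposition \ref{leading}\,ii) each of
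them occurs at most $|\Pi|\dim V$ times.
\end{proof}

Propositions \ref{center} and \ref{nondef} and Theorem \ref{free} are parts i), ii) and iii) of the theorem stated
in the Introduction.

\begin{remark}
Reduction of Theorem \ref{free} modulo $\hbar$ recovers Richardson's freeness theorem for simple complex groups.
\end{remark}

\end{document}
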